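\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Is}{\mathcal{I}_{\sin}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}

\begin{document}

\title{On a simple ideal not extendable to an $F_\sigma$ ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of A. Kwela's theorem that some $\bS^0_6$ ideal is neither extendable to a $P^+$-ideal nor Kat\v{e}tov above $\conv$. Our example is defined by means of the function $\sin(1/t)$ and is even $\bP^0_5$.
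\end{abstract}

\maketitle

\section{Introduction}

By an ideal on a countably infinite set $X$ we mean a family $\I\subseteq\mathcal{P}(X)$ which is closed under subsets and finite unions, contains all finite sets and does not contain $X$. Borel classes of ideals refer to the product topology on $\mathcal{P}(X)=2^X$. Throughout, $Q=\mathbb{Q}\cap[0,1]$, and $A'$ is the set of accumulation points of a set $A\subseteq\mathbb{R}$. Three further notions are needed.
\begin{itemize}
\item For ideals $\I$ on $X$ and $\J$ on $Y$, the Kat\v{e}tov relation $\I\leq_K\J$ means that some $f:Y\to X$ satisfies $f^{-1}[C]\in\J$ for all $C\in\I$.
\item The ideal $\conv$ on $Q$ is generated by the ranges of those sequences in $Q$ that have a limit in $[0,1]$. Equivalently, $\conv=\{A\subseteq Q:\ A'\text{ is finite}\}$.
\item An ideal $\J$ is a $P^+$-ideal if, whenever the sets $A_0\supseteq A_1\supseteq\ldots$ lie outside $\J$, there is $B\notin\J$ with all the differences $B\setminus A_n$ finite.
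\end{itemize}

Every $F_\sigma$ ideal is a $P^+$-ideal \cite[Lemma 1.2]{JK}, and no $P^+$-ideal is Kat\v{e}tov above $\conv$ (see \cite{Meza}). M. Hru\v{s}\'ak asked whether, among Borel ideals, $\conv$ is the only obstacle to having an $F_\sigma$ extension (\cite[Question 5.16]{Hrusak}, \cite[Question 5.8]{Hrusak2}).

\begin{question}
Must a Borel ideal $\I$ with $\conv\not\leq_K\I$ be contained in an $F_\sigma$ ideal?
\end{question}

A. Kwela \cite{Kwela} showed that the answer is negative: there is a $\bS^0_6$ ideal $\I$ with $\conv\not\leq_K\I$ which is contained in no $P^+$-ideal. His ideal is generated by the convergent sequences which meet only a density zero set of the dyadic annuli around their limit. His proof relies on the non-extendability of the density zero ideal and on D. Meza-Alc\'antara's description of $\conv\leq_K\I$ by splitting families. Its longest part is the complexity bound, in which the limits are approximated by rationals and the resulting shifts of the annuli are controlled by submeasure estimates.

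We prove the same theorem without any of these tools. From \cite{Kwela} we keep the general plan: to shrink $\conv$ by restricting the way in which a sequence may approach its limit, and to produce sets outside the ideal by nested intervals. Our restriction is different. We require the values of $\sin\frac{1}{a-x}$, where $a$ runs through the sequence and $x$ is its limit, to form a nowhere dense set. This can be expressed by saying that the limit avoids certain open sets, so no approximation is needed and the complexity, $\bP^0_5$, is read off from one formula. The Kat\v{e}tov part reduces to the convergence of a bounded monotone sequence.

The ideal is defined in Section 2 and the theorem is proved in Section 3. These two sections use no outside results beyond elementary real analysis. Section 4 comments on what the example does not settle.

\section{Preliminaries}

For $A\subseteq Q$ and $x\in[0,1]$ put
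\[
S(A,x)=\left\{\sin\tfrac{1}{a-x}:\ a\in A\setminus\{x\}\right\}.
\]

\begin{definition}
Let $\Is$ be the family of all $A\in\conv$ such that $S(A,x)$ is nowhere dense in $\mathbb{R}$ for every $x\in[0,1]$.
\end{definition}

Since $S(A\cup B,x)=S(A,x)\cup S(B,x)$, this is an ideal on $Q$. Only the points $x\in A'$ matter in its definition:

\begin{proposition}
\label{limits}
A set $A\in\conv$ belongs to $\Is$ if and only if $\bigcup_{x\in A'}S(A,x)$ is nowhere dense.
\end{proposition}

\begin{proof}
As $A'$ is finite, it suffices to show that $S(A,x)$ is nowhere dense whenever $x\notin A'$. In that case the closure of $A\setminus\{x\}$ is a countable compact set omitting $x$. Its image under $t\mapsto\sin\frac{1}{t-x}$ contains $S(A,x)$ and is countable and compact, hence nowhere dense.
\end{proof}

Fix an enumeration $(V_n)_{n\in\omega}$ of the nonempty open subintervals of $(-1,1)$ with rational endpoints. For $a\in Q$ and $n\in\omega$ put
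\[
W(a,n)=\left\{x\in\mathbb{R}\setminus\{a\}:\ \sin\tfrac{1}{a-x}\in V_n\right\}.
\]
This set is open. It meets every neighborhood of $a$, because $\sin(1/t)$ takes all values from $[-1,1]$ in every punctured neighborhood of $0$.

The next fact is well known (see \cite[Proposition 3.4]{FMRS} for $F_\sigma$ ideals and \cite[Subsection 2.3]{KL} for the general statement). We include the usual bisection argument.

\begin{proposition}
\label{BW}
If $\J$ is a $P^+$-ideal, $A\notin\J$ and $h:A\to[-1,1]$, then there is $B\subseteq A$ such that $B\notin\J$ and the sequence $(h(b))_{b\in B}$ converges.
\end{proposition}

\begin{proof}
By repeated halving, choose closed intervals $[-1,1]=K_0\supseteq K_1\supseteq\ldots$ with lengths tending to $0$ and $h^{-1}[K_n]\notin\J$. Take $B\notin\J$ with all the sets $B\setminus h^{-1}[K_n]$ finite, and remove from it the finite set $B\setminus A$. Then $(h(b))_{b\in B}$ converges to the common point of the intervals $K_n$.
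\end{proof}

\section{The counterexample}

We check the three required properties of $\Is$ in turn.

\begin{lemma}
\label{extension}
No $P^+$-ideal contains $\Is$.
\end{lemma}

\begin{proof}
Let $\J$ be a $P^+$-ideal on $Q$. Proposition \ref{BW}, applied to the identity on $Q$, gives a set $A\notin\J$ with a single accumulation point $x$. We may assume that $x\notin A$. Applied now to the function $a\mapsto\sin\frac{1}{a-x}$ on $A$, it gives $B\subseteq A$ such that $B\notin\J$ and $S(B,x)$ is the range of a convergent sequence. Thus $B'=\{x\}$ and $S(B,x)$ is nowhere dense, so $B\in\Is\setminus\J$ by Proposition \ref{limits}.
\end{proof}

The second lemma adapts the textbook construction of a subsequence converging to the upper limit.

\begin{lemma}
\label{katetov}
$\conv\not\leq_K\Is$.
\end{lemma}

\begin{proof}
Let $f:Q\to Q$ be any function. We define nonempty open intervals $U_n$ and points $a_n$, starting with $U_0=(0,1)$. Given $U_n$, let $M_n=\sup f[U_n\cap Q]$ and pick $a_n\in U_n\cap Q$ with
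\[
M_n-2^{-n}<f(a_n)\leq M_n.
\]
Then choose $U_{n+1}$ with closure contained in the nonempty open set $U_n\cap W(a_n,n)$.

Let $A=\{a_n:\ n\in\omega\}$. The sequence $(M_n)$ is nonincreasing and bounded, so $(f(a_n))$ converges and $f[A]\in\conv$. By compactness there is $x\in\bigcap_n\overline{U_n}$. For each $n$ we have $x\in W(a_n,n)$, so $S(A,x)$ meets $V_n$. Hence $S(A,x)$ is dense in $[-1,1]$ and $A\notin\Is$. As $A\subseteq f^{-1}[f[A]]$, the function $f$ does not witness $\conv\leq_K\Is$.
\end{proof}

\begin{lemma}
\label{complexity}
The ideal $\Is$ is $\bP^0_5$.
\end{lemma}

\begin{proof}
Below, $K$ and $K_i$ range over compact intervals with rational endpoints. The condition ``$A\cap K$ is finite'' on $A\subseteq Q$ is $\bS^0_2$. This has two consequences.
\begin{itemize}
\item The ideal $\conv$ is $\bS^0_4$. Indeed, $A'$ is finite if and only if there is $k$ such that, for all pairwise disjoint $K_0,\ldots,K_k$, one of the sets $A\cap K_i$ is finite.
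\item For open $W\subseteq\mathbb{R}$, the condition $A'\cap W=\emptyset$ is $\bP^0_3$. Indeed, it holds if and only if $A\cap K$ is finite for all $K\subseteq W$.
\end{itemize}
The set $\bigcup_{x\in A'}S(A,x)$ misses $V_m$ exactly when $A'\cap W(a,m)=\emptyset$ for all $a\in A$. So, by Proposition \ref{limits}, $A\in\Is$ if and only if $A\in\conv$ and
\[
\forall_{n\in\omega}\ \exists_{m\in\omega}\ \Big[V_m\subseteq V_n\ \wedge\ \forall_{a\in Q}\ \big(a\notin A\ \vee\ A'\cap W(a,m)=\emptyset\big)\Big].
\]
The condition in square brackets is $\bP^0_3$, so the whole formula is $\bP^0_5$.
\end{proof}

Together, the lemmas give the main theorem of \cite{Kwela}, with a better bound on the Borel class.

\begin{theorem}
There is a $\bP^0_5$ (in particular, $\bS^0_6$) ideal $\I$ which is contained in no $P^+$-ideal and satisfies $\conv\not\leq_K\I$.
\end{theorem}

\begin{proof}
Take $\I=\Is$ and apply Lemmas \ref{extension}, \ref{katetov} and \ref{complexity}.
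\end{proof}

\section{Concluding remarks}

Lemma \ref{complexity} is only an upper bound, and we do not claim that $\bP^0_5$ is the lowest class containing a counterexample. In particular, we leave open the possibility, raised in \cite[Section 4]{Kwela}, that Question 1 has a positive answer for $\bS^0_4$ ideals.

D. Meza-Alc\'antara \cite[Question 4.4.6]{Meza} asked whether every Borel ideal with no $F_\sigma$ extension becomes Kat\v{e}tov above $\conv$ after restriction to some set outside the ideal. Our ideal does have such a restriction. The set $A=\{1/n:\ n\geq1\}$ is not in $\Is$, since $S(A,0)=\{\sin n:\ n\geq 1\}$ is dense in $[-1,1]$. Choose $f:A\to Q$ with $|2f(1/n)-1-\sin n|<1/n$ for all $n\geq1$. If $C\in\conv$, then all accumulation points of $S(f^{-1}[C],0)$ lie in the countable set $\{2c-1:\ c\in\overline{C}\}$, so $f^{-1}[C]\in\Is$ by Proposition \ref{limits}. Thus $\conv\leq_K\Is\cap\mathcal{P}(A)$.

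\end{document}
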